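# A short proof of the Costa–Pasotti bounds on the number of $k$-gonal biembeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa and Pasotti proved exponential lower bounds on the number of non-isomorphic $k$-gonal biembeddings of complete and complete multipartite graphs, for odd $k$. We give a short, self-contained proof of all these bounds. It uses no Heffter arrays. For $k\ge5$ it gives a factorial bound, and all faces are always cycles.

## 1. Introduction

A *$k$-gonal biembedding* of a graph is a cellular embedding in an orientable surface whose faces all have length $k$ and can be properly 2-coloured. It is *simple* if every face is bounded by a cycle. Isomorphisms may reverse the orientation and may exchange the colours.

Throughout, $n,k\ge3$ are odd, and
$$n=2s+1,\qquad k=2m+3,\qquad v=2nk+t.$$
We consider three ranges of parameters:

* **(i)** $t\in\{1,2\}$ and $nk\equiv3\pmod4$;
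* **(ii)** $t=k$ and $n\equiv3\pmod 4$;
* **(iii)** $k=3$ and $t\in\{n,2n\}$.

Let $N$ be the number of non-isomorphic simple $k$-gonal biembeddings of $K_{(v/t)\times t}$, the complete multipartite graph with $v$ vertices and parts of size $t$.

**Theorem 1.** *In each of the ranges (i)–(iii),*
$$N\ \ge\ \frac{2^{\,n-3}\,(n!)^{(k-3)/2}}{v^2}.$$
*The embeddings constructed admit $\mathbb Z_v$ as a vertex-regular group of orientation-preserving automorphisms.*

### Previous results

Building on work of Archdeacon [1] and of Cavenagh, Donovan and Yazıcı [4], Costa and Pasotti [6] proved the following. Theorem numbers refer to the arXiv version.

**(CP1)** (Theorems 4.2, 4.7, 4.10.) Let $t=1$, $k=4p+3\ge 11$, $n\equiv1\pmod4$ and $n>k$. Let $D_j$ be the number of derangements of $j$ objects. If $n>8k$ is prime, then
$$N\ge\frac{(n-2)D_{p-2}^2\,M}{(2nk)^2},\qquad M=\binom{\lceil n/2k\rceil}{\lceil n/8k\rceil}.$$
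Under other arithmetic conditions on $n$, the bound holds with $M=\frac12$ or $M=\binom n2$. (The conditions $p\ge2$ and $n>k$ are implicit where [6] omits them. They are needed for $D_{p-2}$ and for the arrays of [4].)

**(CP2)** (Theorem 5.9.) For $k=3$, in ranges (i)–(iii), $N\ge 2^{n/2}/(nk)^2$.

**(CP3)** (Theorems 5.11, 5.12.) For $k\in\{5,7,9\}$ and $n\ge120$, in ranges (i) and (ii),
$$N\ge\frac1{(nk)^2}\binom{\lfloor n/(k-1)\rfloor}{\lfloor n/(4k-4)\rfloor}.$$
For $k>9$, $n\ge4k-3$ and $\gcd(n,k-1)=1$, the same bound with ceilings holds for biembeddings that need not be simple.

The two bounds in the abstract of [6] are the asymptotic forms of (CP1) and (CP3). To my knowledge, the proof in [6] is the only one available. It imports several families of Heffter arrays and a characterization of solutions of the Crazy Knight's Tour Problem, and then constructs tours in five separate cases.

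There are several related results. Costa [5] obtained factorially many biembeddings whose face lengths are multiples of $k$. Grannell and McCourt [8] obtained factorially many embeddings of certain complete graphs with face length divisible by 4. Pelttari, Küçükçifçi and Yazıcı [11] proved $N\ge1$ for $t=1$, $k\equiv1$ and $n\equiv3\pmod4$, $n>k\ge13$ and $\gcd(n,k-2)=1$. For $k=3$ and $t=1$, recursive methods give much larger bounds than ours for some classes of $v$ [3].

### What is new

Theorem 1 implies (CP1)–(CP3), as we check in Section 5. Its proof assumes only the standard description of embeddings by rotation systems [9]. It needs no primality or coprimality hypothesis and no relation between the sizes of $n$ and $k$, and it gives simple faces for every odd $k$. For fixed $k\ge5$ it improves the bounds $2^{\Omega(v)}$ to $v^{(k-3)v/(4k)-o(v)}$.

The idea is to allow parallel edges in the current graph, which an array cannot record. We take a Möbius ladder and replace each rung by $k-2$ parallel edges. Since $k-2$ is odd, checking that we obtain a surface is the same for all $k$. The extra currents come in pairs of constant sum, and these pairs can be permuted among the rungs.

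Several ingredients are known, and we prove what we use. The Möbius ladder and, in essence, the labels of Case C below are due to Youngs [13] (see [2, §3.1]). Varying the rotations of a current graph is an idea of Korzhik and Voss [10]. Pairs of constant sum are permuted, a whole diagonal at a time, in [4]. Case A uses the harmonious labelling of an odd cycle [7] and Rosa's zigzag paths [12]. Lemma 2 condenses the conjugation argument of [6, §3].

## 2. Cyclic embeddings

Let $S$ be the complement in $\mathbb Z_v$ of the subgroup of order $t$. Our graph has vertex set $\mathbb Z_v$ and arcs $(g,g+a)$ for $a\in S$. We call $a$ the *step* of the arc.

Let $\varphi$ be a permutation of $S$, and put $\lambda(a)=\varphi(-a)$. If $\lambda$ is a single cycle on $S$, then
$$\rho(g,g+a)=(g,g+\lambda(a))$$
is a rotation system, so it defines a cellular embedding in an orientable surface. We call such a rotation system *cyclic*. It commutes with all translations, and it determines $\varphi$.

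On a face boundary, the arc following $(g,g+a)$ is $\rho(g+a,g)$, whose step is $\lambda(-a)=\varphi(a)$. Thus **the cycles of $\varphi$ list the steps around the faces**.

Two rotation systems $\rho'$ and $\rho$ are isomorphic if $f\rho'f^{-1}=\rho^{\pm1}$ for some graph automorphism $f$.

**Lemma 2.** *An isomorphism class contains at most $2v^2$ cyclic rotation systems.*

*Proof.* Fix a cyclic $\rho$. The group generated by $\rho$ and arc reversal is transitive on arcs. Hence a graph automorphism commuting with $\rho$ is determined by the image of one arc, and there are at most $v^2$ such automorphisms.

Let $\rho'$ be cyclic with $f\rho'f^{-1}=\rho^{\pm1}$. Composing $f$ with a translation, we may assume $f(0)=0$. The translation $\tau(g)=g+1$ commutes with $\rho'$, so $h=f\tau f^{-1}$ commutes with $\rho$. Since $f(g)=h^g(0)$, the automorphism $h$ determines $f$. It therefore determines $\rho'=f^{-1}\rho^{\pm1}f$ up to two choices. ∎

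## 3. Ladders

A *polygon* is a sequence of $k$ elements of $\mathbb Z_v$ with sum zero and with distinct partial sums. In other words, a walk with these steps traces a $k$-cycle.

A *ladder* consists of elements $x_i,y_i\in\mathbb Z_v$ and sequences $B_i$ of $k-2$ elements of $\mathbb Z_v$, called *rungs*, with the two properties below. The index $i$ runs over $1,\dots,n$ and is read modulo $n$.

* **(L1)** The $x_i$, the $y_i$ and the entries of the $B_i$, together with their negatives, list every element of $S$ exactly once.
* **(L2)** The sequences $(B_i,x_i,y_{i+1})$ and $(B_i,y_i,x_{i+1})$ are polygons, and they remain polygons when their last two entries are interchanged.

Write $-B_i$ for $B_i$ with every entry negated, in the same order.

**Lemma 3.** *Take a ladder and a set $T\subseteq\{1,\dots,n-1\}$ of even size. Let $\varphi$ be the permutation of $S$ with the following $2n$ cycles.*

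| index | black cycle | white cycle |
|---|---|---|
| $i<n,\ i\notin T$ | $(B_i,\ x_i,\ y_{i+1})$ | $(-B_i,\ -y_i,\ -x_{i+1})$ |
| $i\in T$ | $(B_i,\ y_{i+1},\ x_i)$ | $(-B_i,\ -x_{i+1},\ -y_i)$ |
| $i=n$ | $(B_n,\ x_n,\ y_1)$ | $(-B_n,\ -x_1,\ -y_n)$ |

*Then $\varphi$ defines a cyclic simple $k$-gonal biembedding.*

*Proof.* We first show that $\lambda$ is a single cycle. Let $B_i=(b_1,\dots,b_{k-2})$. Since $k-2$ is odd, $\lambda$ traverses the entries of $B_i$ and $-B_i$ in two runs,
$$b_1\to-b_2\to b_3\to\dots\to b_{k-2},\qquad -b_1\to b_2\to-b_3\to\dots\to-b_{k-2}.$$
Write $\leadsto$ for passage through one of these runs. Reading $\lambda(a)=\varphi(-a)$ from the table gives
$$\begin{array}{lllll}
i<n,\ i\notin T:\quad & -x_i\to y_{i+1}, & y_i\to -x_{i+1}, & x_{i+1}\leadsto x_i, & -y_{i+1}\leadsto -y_i;\\
i\in T: & -x_i\leadsto -x_{i+1}, & y_i\leadsto y_{i+1}, & x_{i+1}\to -y_i, & -y_{i+1}\to x_i;\\
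i=n: & -x_n\to y_1, & y_n\leadsto x_n, & x_1\to -y_n, & -y_1\leadsto -x_1.
\end{array}$$
Every run occurs here exactly once, so it suffices to show that all the $\pm x_i$ and $\pm y_i$ lie in one orbit.

The first two lines form four paths. Two of them go up from index $1$ to index $n$ through the elements $-x_i,y_i$, and exchange the letters $x$ and $y$ exactly $n-1-|T|$ times. The other two go down from $n$ to $1$ through the elements $x_i,-y_i$, and exchange letters $|T|$ times. Both numbers are even, so each path ends with the letter it began with. The third line now joins the four paths into one cycle:
$$(-x_1\cdots -x_n)\to(y_1\cdots y_n)\leadsto(x_n\cdots x_1)\to(-y_n\cdots -y_1)\leadsto -x_1 .$$

So $\varphi$ defines a cyclic embedding. Its faces are $k$-cycles by (L2). The two arcs of an edge have steps $a$ and $-a$, one in a black cycle and one in a white cycle. Hence the faces are properly 2-coloured. ∎

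There are $2^{n-2}$ choices of $T$. If the $x_i$ and $y_i$ are fixed, then the cycle of $\varphi$ through $x_i$ determines $B_i$ and whether $i\in T$. So $L$ ladders with the same $x_i,y_i$ give $2^{n-2}L$ distinct rotation systems. By Lemma 2 they give at least $2^{n-3}L/v^2$ isomorphism classes. Theorem 1 therefore follows from the next lemma.

## 4. Constructing the ladders

**Lemma 4.** *In each of the ranges (i)–(iii) there are $(n!)^m$ ladders with the same $x_i$ and $y_i$.*

*Proof.* We write $[a,b]$ for an interval of integers. In every case $y_i-x_i$ will be constant, so we may put
$$\sigma_i=x_i+y_{i+1}=y_i+x_{i+1}.$$

When $m\ge1$ we also specify an integer $d$ and $n$-element sets $A_1,\dots,A_m$. Distribute each $A_j$ among the $n$ rungs, one element to each. This can be done in $(n!)^m$ ways. If rung $i$ receives $a_1,\dots,a_m$, put
$$B_i=(a_1,\,-a_1-d,\ \dots,\ a_m,\,-a_m-d,\ z_i),\qquad z_i=md-\sigma_i .$$
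Each of the four sequences in (L2) then has sum zero. If $e$ is its last entry, its partial sums are
$$-jd\ \ (0\le j\le m),\qquad a_j-(j-1)d\ \ (1\le j\le m),\qquad -\sigma_i,\qquad -e. \tag{1}$$
So we must check (L1), and that the elements (1) are distinct.

When $m=0$, we put $B_i=(z_i)$ with $z_i=-\sigma_i$. Then only (L1) needs checking, because three nonzero steps with sum zero trace a triangle.

**Case A: range (i) with $k\ge5$.** Here $S=\pm[1,nk]$. Since $nk\equiv2(s+m)+3\pmod 4$, the number $c=s+m$ is even. The ordering
$$(u_1,\dots,u_n)=(s+1,\ 1,\ s+2,\ 2,\ \dots,\ 2s,\ s,\ 2s+1)$$
of $[1,n]$ satisfies $u_i+u_{i+1}=s+1+i$ for $1\le i\le n$. Put
$$x_i=c+u_i,\qquad y_i=c+n+u_i,\qquad d=1.$$
Then
$$\sigma_i=c+m+2n+i\le 3n+2m+s\le nk,\qquad z_i=-(c+2n+i).$$
Thus the $x_i$, $y_i$ and $-z_i$ list $[c+1,c+3n]$.

The rest of $[1,nk]$ consists of two intervals, of even lengths $c$ and $2mn-c$. Split them into $mn$ pairs $\{a,a+1\}$. Let $A_1$ contain the $n$ smallest values of $a$, let $A_2$ contain the next $n$, and so on. Then (L1) holds. Since $a_{j+1}\ge a_j+2$, we have
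$$-nk\le-\sigma_i<-e<-m<\dots<0<a_1<a_2-1<\dots<a_m-(m-1)\le nk.$$
As $v>2nk$, the elements (1) are distinct in $\mathbb Z_v$.

**A zigzag for Cases B and C.** The ordering
$$(g_1,\dots,g_n)=(s+1,\ s,\ s+2,\ s-1,\ \dots,\ 2s,\ 1,\ 2s+1)$$
of $[1,n]$ satisfies
$$|g_i-g_{i+1}|=i\ \ (i<n),\qquad g_n-g_1=s,\qquad g_s+g_{s+1}=n+2\delta,$$
where $\delta=0$ for odd $s$ and $\delta=\frac12$ for even $s$.

Put $w_i=\pm(g_i-\delta)$. Take $w_1>0$ and let the signs alternate along $w_1,\dots,w_n$, except that $w_s$ and $w_{s+1}$ have the same sign. There are $n-2$ sign changes, so $w_n<0$. The integers $r_i=w_i+w_{i+1}$ therefore satisfy $|r_s|=n$, $|r_n|=s$, and $|r_i|=i$ for all other $i$. Hence
$$\{|w_i|\}=\{1-\delta,\dots,n-\delta\},\qquad\{|r_i|\}=[1,n]. \tag{2}$$

**Case B: range (ii).** Here $\delta=0$ and $v=kq$, where $q=2n+1$. Every element of $\mathbb Z_v$ is uniquely $r+\ell q$ with *offset* $r\in[-n,n]$ and *level* $\ell\in[-m-1,m+1]$. It lies in $S$ exactly when its offset is nonzero. With $R=\{-r_1,\dots,-r_n\}$, put
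$$x_i=w_i+(m+1)q,\qquad y_i=w_i-(m+1)q,\qquad d=q,\qquad A_j=R+(2j-2-m)q.$$
Then $\sigma_i=r_i$, and the sets
$$A_1,\ A_1+q,\ \dots,\ A_m,\ A_m+q,\ \{z_1,\dots,z_n\}$$
are the sets $R+\ell q$ for $\ell=-m,\dots,m$. By (2), they and their negatives list the elements of $S$ at levels $-m,\dots,m$. Again by (2), the $\pm x_i$ and $\pm y_i$ list those at levels $\pm(m+1)$. This proves (L1).

In (1), the elements $-jq$ are distinct and have offset zero. The other elements have nonzero offsets and distinct levels: $a_j-(j-1)q$ has level $j-1-m\in[-m,-1]$, while $-\sigma_i$ has level $0$ and $-e$ has level $\pm(m+1)$.

**Case C: range (i) with $k=3$.** Here $\delta=\frac12$ and $S=\pm[1,3n]$. Put
$$x_i=w_i+\left(2n+\tfrac12\right),\qquad y_i=w_i-\left(2n+\tfrac12\right).$$
By (2), the $|x_i|$ and $|y_i|$ list $[n+1,3n]$, and the $|z_i|=|r_i|$ list $[1,n]$. This proves (L1).

**Case D: range (iii).** Here $v=qn$ with $q\in\{7,8\}$, and $S$ consists of the elements congruent to $\pm1,\pm2,\pm3$ modulo $q$. Put
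$$x_i=1+qi,\qquad y_i=2+qi,$$
so that $z_i=-3-q(2i+1)$. Since $n$ is odd, these list the classes $1$, $2$ and $-3$ modulo $q$. This proves (L1). ∎

The proof of Theorem 1 is complete.

**Example.** For $n=3$, $k=5$ and $t=1$, Case A gives $x=(4,3,5)$, $y=(7,6,8)$ and $A_1=\{1,12,14\}$. With $T=\varnothing$, one of the resulting pentagonal biembeddings of $K_{31}$ has the following steps around its faces:
$$\begin{array}{llll}
\text{black:}&(1,-2,-9,4,6),&(12,-13,-10,3,8),&(14,-15,-11,5,7);\\
\text{white:}&(-1,2,9,-7,-3),&(-12,13,10,-6,-5),&(-14,15,11,-4,-8).
\end{array}$$

## 5. The Costa–Pasotti bounds

All parameters in (CP1)–(CP3) lie in the ranges (i)–(iii). In these ranges $t\le 2nk/3$, so $v^2<8(nk)^2$. Theorem 1 therefore gives
$$N\ge\frac{2^{\,n-6}(n!)^m}{(nk)^2}. \tag{3}$$

* **(CP1).** We have $M\le2^n$ and $m=2p\ge4$. Both $n-2$ and $D_{p-2}$ are at most $n!$, and $n!\ge16$. Hence
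$$\tfrac14(n-2)D_{p-2}^2M\le2^{n-2}(n!)^3\le2^{n-6}(n!)^m,$$
and (3) gives the bound.
* **(CP2).** For $n\ge12$ we have $2^{n-6}\ge2^{n/2}$, so (3) gives the bound. For $3\le n<12$ the claimed bound is less than $1$, while $N\ge1$.
* **(CP3).** Each binomial coefficient is at most $2^n$, and $(n!)^m\ge64$. So (3) gives the bound, with simple faces also for $k>9$.

Simple Heffter arrays also yield orthogonal cycle decompositions, in which two cycles share at most one edge. That property is not part of the counting theorems of [6], and we do not claim it here.
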